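\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Conjecture}{Conjecture}
\newtheorem{Definition}{Definition}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}

\begin{document}

\title{The Sharp Freiman--Ruzsa Constant for Ferromagnetic Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a random variable on a finite abelian group. Write $d[X;X]$ for the min-entropy gained by subtracting an independent copy of $X$, and $\delta(X)$ for the corresponding distance from $X$ to the nearest subgroup. The polynomial Freiman--Ruzsa theorem controls distances to subgroups by doubling, and its best constant is unknown. We determine the best constant, in min-entropy form, when $X$ is ferromagnetic. This class contains all syndromes of binary symmetric noise and all marginals of ferromagnetic Ising and Potts models. We prove $\delta(X)\le C_p\,d[X;X]$, where $p$ is the least prime dividing the order of the group, $C_p=\log p/(4\log\frac{1+\sqrt p}{2})$, and $C_2=0.9206\ldots$. Equality is attained in every group. We also prove a sharp bound on the inner product of a ferromagnetic weight with an arbitrary weight, given their masses on subgroups. Finally, we show that this bound, if it held for discrete Gaussians reduced modulo two, would imply the sharp reverse Minkowski conjecture of Regev and Stephens-Davidowitz. We do not prove that extension, and we do not determine the Freiman--Ruzsa constant outside the ferromagnetic class.
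\end{abstract}

\section{Introduction}

The min-entropy of a random variable $X$ on a finite abelian group $G$ is
\[
H_\infty(X):=-\log\max_{x}\P(X=x),
\]
with natural logarithms. The associated Ruzsa distance is
\begin{equation}\label{eq:d}
d[X;Y]:=H_\infty(X'-Y')-\tfrac12H_\infty(X)-\tfrac12H_\infty(Y)\ \ge 0,
\end{equation}
where $X'$ and $Y'$ are independent copies of $X$ and $Y$. We identify a subgroup $U$ with a uniform random element of $U$, and put
\[
\delta(X):=\min_{U\le G}d[X;U].
\]

Marton's conjecture, recorded by Ruzsa \cite{Ruzsa}, says that a set $A\subset\F_2^n$ with $|A+A|\le K|A|$ is covered by polynomially many (in $K$) cosets of a subgroup of size at most $|A|$. Sanders \cite{Sanders} obtained a quasi-polynomial bound. Gowers, Green, Manners and Tao proved the conjecture with exponent $12$ \cite{GGMT}, and then for groups of bounded torsion \cite{GGMT2}. Liao \cite{Liao} lowered the exponent to $9$. The optimal constant remains an open problem.

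The distance \eqref{eq:d} gives the additive-energy form of this problem. Let $X$ be the difference of two independent uniform elements of $A\subset\F_2^n$. Then $d[X;X]=\log(|A|^3/E(A))$, where $E(A)$ is the additive energy. The Balog--Szemer\'edi--Gowers theorem \cite{TaoVu} and \cite{GGMT} together give $\delta(X)=O(1+d[X;X])$.

In coding theory, the random variables of interest are linear images of channel noise. Abbe, Sandon, Shashkov and Viazovska \cite{ASSV} applied the Shannon-entropy form of \cite{GGMT} to such variables in their study of Reed--Muller codes. The closest sharp inequality we know for this class is due to Samorodnitsky \cite{Sam}; see also \cite{AHO}. It bounds a weight enumerator by a conditional entropy on the erasure channel, so it compares two different channels. It does not concern the sum of two copies.

A related problem comes from lattices. Regev and Stephens-Davidowitz \cite{RSD} asked whether $\Z^n$ has the largest Gaussian mass among stable lattices at every scale, and proved this at very small and very large scales. Kominers proved it for unimodular lattices of rank at most $32$ and for lattices from binary self-dual codes \cite{Kom1,Kom2}. Further families appear in \cite{SDS}.

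In this paper we find the exact constant in $\delta(X)\le C\,d[X;X]$ for ferromagnetic $X$, a class that contains every linear image of binary symmetric noise. Independent coordinates turn out to be extremal. The proof varies one coupling at a time and uses the sign of a second derivative to push it to a boundary, where the problem splits. Splitting at the boundary of a stable region is the strategy of \cite{RSD}, which builds on Shapira and Weiss \cite{SW}. Our other tools are the expansion of Fortuin and Kasteleyn \cite{FK} and the FKG inequality \cite{FKG,AD}. We then reduce the lattice problem to an inequality of the same form. Our results fall short of both general problems: we treat only ferromagnetic measures, and the lattice inequality is left as a conjecture.

The main results are stated in Section~\ref{sec:main}, and the tools are collected in Section~\ref{sec:pre}. Sections~\ref{sec:pf1} and~\ref{sec:pf2} contain the proofs. Section~\ref{sec:sym} treats symmetric measures and codes. Section~\ref{sec:conj} gives the conjecture and the reduction. Section~\ref{sec:disc} discusses the limits of the method, and Section~\ref{sec:end} concludes.

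\section{The sharp inequalities}\label{sec:main}

\underline{Notation}: Throughout, $G$ is a nontrivial finite abelian group and $p$ is the least prime dividing $|G|$. For a subgroup $U$ and a function $\chi$ on $G$,
\[
\ell(U):=\log_p|U|,\qquad \chi(U):=\sum_{x\in U}\chi(x).
\]
For $G=\F_p^n$, $\ell(U)$ is the dimension of $U$.

\begin{Definition}
A function $\chi$ on $G$ is a \emph{ferromagnetic weight} if
\begin{equation}\label{eq:ferro}
\chi(g)=\sum_{x\in\Gamma:\ \pi(x)=g}\ \prod_{j=1}^m\big(s_j+t_j\one_{H_j}(x)\big),
\end{equation}
where $\Gamma$ is a finite abelian group, $\pi:\Gamma\to G$ is a surjective homomorphism, the $H_j$ are subgroups of $\Gamma$, and $s_j,t_j\ge0$ with $s_j+t_j>0$. A random variable is ferromagnetic if its probability mass function is such a weight.
\end{Definition}

Surjectivity is only a convenience. One can always replace $\Gamma$ by $\Gamma\oplus G$ and add a factor with $s_j=0$ that sets the new coordinate to zero. The main examples are the following.
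\begin{itemize}
\item[1.] The syndrome $\sum_j Z_jv_j$, where $v_j\in\F_2^n$ and the $Z_j$ are independent Bernoulli variables with means $\epsilon_j\le\frac12$. Take $s_j=\epsilon_j$ and $t_j=1-2\epsilon_j$.
\item[2.] Any marginal of an Ising or Potts model with nonnegative couplings. External fields and many-body interactions are allowed.
\item[3.] The weight $z^{\mathrm{wt}(c)}$ on a linear code, for $0\le z\le1$.
\end{itemize}

We prove two theorems.

\begin{Theorem}\label{thm:1}
Let
\[
C_p:=\frac{\log p}{4\log\frac{1+\sqrt p}{2}}.
\]
If $X$ is ferromagnetic and $Y$ is any random variable on $G$, then
\begin{equation}\label{eq:thm1}
d[X;Y]\ \ge\ \delta(Y)+\Big(\frac1{C_p}-1\Big)\delta(X).
\end{equation}
In particular, $\delta(X)\le C_p\,d[X;X]$. On every $G$ there is a ferromagnetic $X$ with $\delta(X)=C_p\,d[X;X]>0$.
\end{Theorem}

In terms of probabilities, let $X'$ be an independent copy of a ferromagnetic $X$, and let $K=\P(X=0)/\P(X=X')$. Then some subgroup $U$ satisfies
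\[
\P(X\in U)\ \ge\ K^{-C_p}\sqrt{|U|\,\P(X=0)}.
\]

\begin{Theorem}\label{thm:2}
Let $a,b\in[1,p]$ and $\kappa,\kappa'>0$. Let $\chi$ be a ferromagnetic weight on $G$, and let $\phi$ be any nonnegative function on $G$. Suppose that
\[
\phi(U)\le\kappa\,a^{\ell(U)},\qquad \chi(U)\le\kappa'\,b^{\ell(U)}
\]
for all subgroups $U$. Then
\begin{equation}\label{eq:thm2}
\sum_{g\in G}\phi(g)\chi(g)\ \le\ \kappa\kappa'\Big(1+\frac{(a-1)(b-1)}{p-1}\Big)^{\ell(G)}.
\end{equation}
On $G=\F_p^n$, equality is attained for all $a$ and $b$.
\end{Theorem}

\section{Preliminaries}\label{sec:pre}

\subsection{The random-cluster expansion}

Fix the data in \eqref{eq:ferro}. For $A\subset\{1,\dots,m\}$ put
\[
H_A:=\bigcap_{j\in A}H_j,\qquad w_A:=\prod_{j\in A}t_j\prod_{j\notin A}s_j,
\]
with $H_\emptyset=\Gamma$. Expanding the product as in \cite{FK} gives
\begin{equation}\label{eq:FK}
\chi=\sum_Aw_A\,|H_A\cap\ker\pi|\ \one_{\pi(H_A)}.
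\end{equation}
Thus $\chi$ is a nonnegative combination of indicators of subgroups. In particular,
\begin{equation}\label{eq:coset}
\chi(g+U)\le\chi(U)\qquad\text{for all }g\in G,\ U\le G.
\end{equation}

For a subgroup $S\le\Gamma$ define
\[
h(S):=\sum_Aw_A|H_A\cap S|>0,
\]
so that $\chi(U)=h(\pi^{-1}U)$. Fix $a\in[1,p]$ and put
\[
\alpha:=\log_pa,\qquad\lambda:=\frac{a-1}{p-1}.
\]
Both lie in $[0,1]$. For subgroups $M\le N$ of $\Gamma$ define
\[
Z(M,N):=\sum_Aw_A\,|H_A\cap M|^{1-\alpha}\,|H_A\cap N|^{\alpha}.
\]
Only subgroups containing $\ker\pi$ will be used. Their relative indices divide $|G|$, so each index is either $1$ or at least $p$.

\subsection{Two correlation inequalities}

We use the four functions theorem of Ahlswede and Daykin \cite{AD}. If nonnegative set functions satisfy
\[
f_1(A)f_2(B)\le f_3(A\cup B)f_4(A\cap B)\qquad\text{for all }A,B,
\]
then $(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$.

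For subgroups $S,S'\le\Gamma$, write $\nu_S(A):=w_A|H_A\cap S|$. We have $w_Aw_B=w_{A\cup B}w_{A\cap B}$. We also have $|P||Q|=|P\cap Q||P+Q|$ for $P=H_A\cap S$ and $Q=H_B\cap S'$, and $P+Q$ lies in $H_{A\cap B}\cap(S+S')$. Therefore
\begin{equation}\label{eq:lattice}
\nu_S(A)\,\nu_{S'}(B)\le\nu_{S\cap S'}(A\cup B)\,\nu_{S+S'}(A\cap B).
\end{equation}

\begin{Lemma}\label{lem:super}
For subgroups $U,U'\le G$,
\[
\chi(U)\chi(U')\le\chi(U\cap U')\chi(U+U').
\]
\end{Lemma}
\begin{IEEEproof}
Apply the four functions theorem to \eqref{eq:lattice} with $S=\pi^{-1}U$ and $S'=\pi^{-1}U'$.
\end{IEEEproof}

\begin{Lemma}\label{lem:split}
For $M\le S\le N$,
\[
Z(M,N)\,h(S)\le Z(M,S)\,Z(S,N).
\]
\end{Lemma}
\begin{IEEEproof}
Put $\nu=\nu_S$ and
\[
f(A):=[H_A\cap S:H_A\cap M]^{\alpha-1},\qquad g(A):=[H_A\cap N:H_A\cap S]^{\alpha}.
\]
Then
\[
Z(M,N)=\sum\nu fg,\qquad Z(M,S)=\sum\nu f,\qquad Z(S,N)=\sum\nu g,\qquad h(S)=\sum\nu.
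\]
When $A$ grows, each of the two quotient groups is replaced by a subgroup of itself. Since $0\le\alpha\le1$, the function $f$ is nondecreasing and $g$ is nonincreasing. By \eqref{eq:lattice} with $S'=S$, the four functions theorem applies to $\nu fg$, $\nu$, $\nu f$, $\nu g$. This is the FKG inequality, and it gives the claim.
\end{IEEEproof}

\subsection{Slopes}

The \emph{slope} of a pair $M<N$ is
\[
b(M,N):=\Big(\frac{h(N)}{h(M)}\Big)^{1/\log_p[N:M]}.
\]
Since $|H_A\cap M|\le|H_A\cap N|\le[N:M]\,|H_A\cap M|$, every slope lies in $[1,p]$. The pair is \emph{semistable} if $b(M,S)\le b(M,N)$ whenever $M<S\le N$.

We build a chain
\[
\ker\pi=S_0<S_1<\dots<S_r=\Gamma
\]
by choosing $S_j>S_{j-1}$ to maximize $b(S_{j-1},S_j)$. This is the usual Harder--Narasimhan construction; compare \cite{Grayson}. Put
\[
b_j:=b(S_{j-1},S_j),\qquad n_j:=\log_p[S_j:S_{j-1}],\qquad U_j:=\pi(S_j).
\]
Each pair $(S_{j-1},S_j)$ is semistable. The slope $b(S_{j-1},S_{j+1})$ is a weighted geometric mean of $b_j$ and $b_{j+1}$, and it is at most $b_j$. Hence
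\begin{equation}\label{eq:chain}
p\ge b_1\ge\dots\ge b_r\ge1,\qquad \chi(U_k)=\chi(0)\prod_{j\le k}b_j^{\,n_j},\qquad\ell(U_k)=\sum_{j\le k}n_j.
\end{equation}

\section{Proof to Theorem~\ref{thm:1}}\label{sec:pf1}

Both theorems rest on the next lemma.

\begin{Lemma}\label{lem:key}
Let $(M,N)$ be semistable, and let $n=\log_p[N:M]$. Then
\begin{equation}\label{eq:key}
Z(M,N)\ \le\ B(M,N):=\Big((1-\lambda)\,h(M)^{1/n}+\lambda\,h(N)^{1/n}\Big)^n.
\end{equation}
\end{Lemma}

\begin{IEEEproof}
Write $b=b(M,N)$, so that
\[
B(M,N)=h(M)\big(1+\lambda(b-1)\big)^n.
\]
Call the $j$th factor in \eqref{eq:ferro} \emph{soft} if $s_jt_j>0$. We prove the lemma for all choices of the couplings $s_j,t_j$. The induction is first on $[N:M]$ and then on the number of soft factors.

\emph{Case 1: $b(M,S)=b$ for some $S$ with $M<S<N$.} Then $b(S,N)=b$ as well, and $(M,S)$ is semistable. For $S<S'\le N$,
\[
h(S')\le h(M)\,b^{\log_p[S':M]}=h(S)\,b^{\log_p[S':S]},
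\]
so $(S,N)$ is semistable too. By Lemma~\ref{lem:split} and the induction on the index,
\[
Z(M,N)\le\frac{B(M,S)\,B(S,N)}{h(S)}=B(M,N).
\]

\emph{Case 2: there is no soft factor.} Exactly one $w_A$ is nonzero. Let $S=M+(H_A\cap N)$. Then $h(S)=h(N)$ and $[S:M]=[H_A\cap N:H_A\cap M]$.

If $M<S<N$, then $h(N)>h(M)$, so $b(M,S)>b$. This contradicts semistability. If $S=M$, then $b=1$ and both sides of \eqref{eq:key} equal $h(M)$. If $S=N$, then $b=p$ and both sides equal $h(M)a^n$.

\emph{Case 3: some factor is soft.} Both sides of \eqref{eq:key} are homogeneous of degree one in that factor. We may therefore write it as $(1-\tau)+\tau\one_{H_j}$ with $\tau=\tau_0\in(0,1)$. Let $\tau$ range over $[0,1]$, with the other factors fixed.

Each $h(S)$ is a positive affine function of $\tau$, and $Z=Z(M,N)$ is affine in $\tau$. With $B=B(M,N)$, put
\[
\omega:=\frac{\lambda\,h(N)^{1/n}}{B^{1/n}}\in[0,1],\qquad\xi:=\frac{\partial_\tau h(M)}{h(M)},\qquad\zeta:=\frac{\partial_\tau h(N)}{h(N)}.
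\]
Then
\[
\partial_\tau\log B=(1-\omega)\xi+\omega\zeta,\qquad\partial_\tau\omega=\frac1n\,\omega(1-\omega)(\zeta-\xi),\qquad \partial_\tau\xi=-\xi^2,\qquad\partial_\tau\zeta=-\zeta^2.
\]
Differentiating once more and collecting terms gives
\begin{equation}\label{eq:second}
\frac{\partial^2}{\partial\tau^2}(Z-B)=\Big(1-\frac1n\Big)\,\omega(1-\omega)\,B\,(\zeta-\xi)^2.
\end{equation}
Since $n\ge1$, the function $Z-B$ is convex in $\tau$.

The set of $\tau\in[0,1]$ for which $(M,N)$ is semistable is closed. Let $[\tau_-,\tau_+]$ be its component containing $\tau_0$, and consider either endpoint.
\begin{itemize}
\item If the endpoint is $0$ or $1$, there is one soft factor fewer, and $Z\le B$ there by induction.
\item Otherwise, one of the finitely many inequalities $b(M,S)\le b(M,N)$ with $M<S<N$ is an equality there. Then $Z\le B$ by Case~1, which uses only smaller indices.
\end{itemize}
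By convexity, $Z\le B$ at $\tau_0$.
\end{IEEEproof}

\begin{Proposition}\label{prop:pair}
If $\phi\ge0$ satisfies $\phi(U)\le\kappa a^{\ell(U)}$ for all subgroups $U$, then
\[
\sum_g\phi(g)\chi(g)\le\kappa\,\chi(0)\prod_{j=1}^r\big(1+\lambda(b_j-1)\big)^{n_j}.
\]
\end{Proposition}
\begin{IEEEproof}
We have $a^{\ell(U)}=|U|^\alpha$ and $|\pi(H_A)|=[H_A:H_A\cap S_0]$. So \eqref{eq:FK} gives
\[
\sum_g\phi(g)\chi(g)\le\kappa\sum_Aw_A|H_A\cap S_0|\,|\pi(H_A)|^\alpha=\kappa\,Z(S_0,S_r).
\]
Applying Lemma~\ref{lem:split} along the chain, and then Lemma~\ref{lem:key} to each step,
\[
\frac{Z(S_0,S_r)}{h(S_0)}\le\prod_{j=1}^r\frac{Z(S_{j-1},S_j)}{h(S_{j-1})}\le\prod_{j=1}^r\big(1+\lambda(b_j-1)\big)^{n_j}.
\]
Finally, $h(S_0)=\chi(0)$.
\end{IEEEproof}

We can now prove Theorem~\ref{thm:1}.

\begin{IEEEproof}
Let $\chi$ and $\nu$ be the mass functions of $X$ and $Y$, taken independent. For a subgroup $U$, the definition \eqref{eq:d} reads
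\begin{equation}\label{eq:dU}
d[Y;U]=\tfrac12\log|U|+\tfrac12\log\|\nu\|_\infty-\log\max_g\nu(g+U).
\end{equation}
Hence $\nu(g+U)\le\kappa|U|^{1/2}$ for all $g$ and $U$, where $\kappa=\|\nu\|_\infty^{1/2}e^{-\delta(Y)}$.

Apply Proposition~\ref{prop:pair} with $a=\sqrt p$ to each translate $\phi=\nu(g+\cdot)$. This gives
\[
\P(Y-X=g)\le\kappa\,\chi(0)\prod_j\Big(\frac{\sqrt p+b_j}{\sqrt p+1}\Big)^{n_j}.
\]
Since $\chi(G)=1$, \eqref{eq:coset} and \eqref{eq:chain} give $\|\chi\|_\infty=\chi(0)=\prod_jb_j^{-n_j}$. Therefore
\begin{equation}\label{eq:lower}
d[X;Y]\ge\delta(Y)+\sum_jn_j\log\frac{(1+\sqrt p)\sqrt{b_j}}{\sqrt p+b_j}.
\end{equation}

Put $R=\frac12\log p$ and write $b_j=\sqrt p\,e^{y_j}$, so that $|y_j|\le R$. The $j$th logarithm in \eqref{eq:lower} equals
\[
\log\cosh(R/2)-\log\cosh(y_j/2).
\]
This is a concave even function of $y_j$ that vanishes at $\pm R$. Hence it is at least $(1-|y_j|/R)\log\cosh(R/2)$.

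Let $k$ be the number of indices with $b_j\ge\sqrt p$. By \eqref{eq:coset}, \eqref{eq:chain}, and \eqref{eq:dU} applied to $X$,
\[
\delta(X)\le d[X;U_k]=\frac12\sum_{j\le k}n_j\log\frac p{b_j}+\frac12\sum_{j>k}n_j\log b_j=\frac12\sum_jn_j(R-|y_j|).
\]
Substituting into \eqref{eq:lower},
\[
d[X;Y]\ge\delta(Y)+\frac{2\log\cosh(R/2)}{R}\,\delta(X).
\]
Since $p^{1/4}\cosh(R/2)=(1+\sqrt p)/2$, the last coefficient is $1/C_p-1$. This proves \eqref{eq:thm1}.

For equality, choose a subgroup $P$ of order $p$, and put $z=1/(\sqrt p+1)$. Let $X$ have mass function proportional to $\one_P\cdot(z+(1-z)\one_{\{0\}})$. This weight is $1$ at the origin and has total mass $\sqrt p$.

Every subgroup either contains $P$ or meets it trivially. So \eqref{eq:dU} gives $\delta(X)=\frac14\log p$. On the other hand,
\[
d[X;X]=\log\frac{\sqrt p}{1+(p-1)z^2}=\log\frac{1+\sqrt p}{2}.
\]
The ratio of these two numbers is $C_p$.
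\end{IEEEproof}

\section{Proof to Theorem~\ref{thm:2}}\label{sec:pf2}

\begin{IEEEproof}
For each $j$,
\[
1+\lambda(b_j-1)\le\big(1+\lambda(b-1)\big)\max(1,b_j/b).
\]
Let $k$ be the number of indices with $b_j>b$. By \eqref{eq:chain} and the hypothesis on $\chi$,
\[
\chi(0)\prod_j\max(1,b_j/b)^{n_j}=\frac{\chi(U_k)}{b^{\ell(U_k)}}\le\kappa'.
\]
Now \eqref{eq:thm2} follows from Proposition~\ref{prop:pair} and $\sum_jn_j=\ell(G)$.

For equality on $\F_p^n$, take $\phi(x)=y^{\mathrm{wt}(x)}$ and $\chi(x)=z^{\mathrm{wt}(x)}$, where
\[
a=1+(p-1)y,\qquad b=1+(p-1)z.
\]
A subspace $U$ projects bijectively onto some set of $\dim U$ coordinates, and ignoring the other coordinates can only increase the weights. So the hypotheses hold with $\kappa=\kappa'=1$. Both sides of \eqref{eq:thm2} equal $(1+(p-1)yz)^n$.
\end{IEEEproof}

\section{Symmetric measures and codes}\label{sec:sym}

Call a weight on $\F_2^n$ \emph{irreducible} if it is invariant under a group of linear maps that has no invariant subspace other than $0$ and $\F_2^n$. For such weights, the hypothesis of Theorem~\ref{thm:2} comes from symmetry.

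\begin{Lemma}\label{lem:irr}
Let $\chi$ be an irreducible ferromagnetic weight on $\F_2^n$, and let $b^n=\chi(\F_2^n)/\chi(0)$. Then $\chi(U)\le\chi(0)b^{\dim U}$ for every subspace $U$.
\end{Lemma}
\begin{IEEEproof}
Let $\beta$ be the least number such that $\chi(U)\le\chi(0)\beta^{\dim U}$ for all $U$. Some nonzero $U$ attains equality. By Lemma~\ref{lem:super}, the subspaces attaining equality are closed under sums. The largest one is invariant and nonzero, so it is $\F_2^n$. Hence $\beta=b$.
\end{IEEEproof}

The first consequence is that, among irreducible measures, independent bits gain the least min-entropy under addition.

\begin{Corollary}
Let $X$ be irreducible and ferromagnetic on $\F_2^n$, and let $X'$ be an independent copy. If $\P(X=0)=(1-\epsilon)^n$, then
\[
\P(X=X')\le\big((1-\epsilon)^2+\epsilon^2\big)^n.
\]
\end{Corollary}
\begin{IEEEproof}
Apply Lemma~\ref{lem:irr} and Theorem~\ref{thm:2} with $\phi=\chi$, $\kappa=\kappa'=\chi(0)$ and $a=b=1/(1-\epsilon)$.
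\end{IEEEproof}

The second compares a weight enumerator at different noise levels.

\begin{Corollary}
Let $\mathcal C$ be a binary linear code of dimension $k\ge1$ whose automorphism group acts irreducibly on it. An irreducible cyclic code is an example. Put
\[
u(z):=\Big(\sum_{c\in\mathcal C}z^{\mathrm{wt}(c)}\Big)^{1/k}-1.
\]
Then $u(yz)\le u(y)\,u(z)$ for all $y,z\in[0,1]$.
\end{Corollary}
\begin{IEEEproof}
Apply Lemma~\ref{lem:irr} and Theorem~\ref{thm:2} on $G=\mathcal C$ to the weights $y^{\mathrm{wt}(c)}$ and $z^{\mathrm{wt}(c)}$. Here $\kappa=\kappa'=1$, $a=1+u(y)$ and $b=1+u(z)$.
\end{IEEEproof}

\section{A conjecture on lattices}\label{sec:conj}

For a Euclidean lattice $L$ of rank $n$, put
\[
\Theta_L(t):=\sum_{x\in L}e^{-\pi t|x|^2},\qquad\theta:=\Theta_{\Z}.
\]
The lattice is \emph{stable} if $\det L=1$ and every sublattice has determinant at least $1$. The question of \cite{RSD} is whether
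\begin{equation}\label{eq:RSD}
\Theta_L(t)\le\theta(t)^n\qquad\text{for all stable $L$ and all $t>0$}.
\end{equation}

Theorem~\ref{thm:2} suggests the following statement.

\begin{Conjecture}\label{conj}
Let $L$ be any lattice of rank $n$. For $c\in L/2L\cong\F_2^n$ put $\chi(c)=\sum_{x\in c}e^{-\pi|x|^2}$. If $1\le b\le2$ and $\chi(U)\le\kappa b^{\dim U}$ for all subspaces $U$, then
\[
\sum_c\chi(c)^2\le\kappa^2\big(1+(b-1)^2\big)^n.
\]
\end{Conjecture}

By Theorem~\ref{thm:2}, this holds for every lattice whose weight $\chi$ is ferromagnetic. Lattices with an orthogonal basis are examples.

\begin{Theorem}\label{thm:3}
Conjecture~\ref{conj} implies \eqref{eq:RSD} in every rank.
\end{Theorem}

We use four known facts. The first three can be found in \cite{RSD}, and the last in \cite{FS}.
\begin{itemize}
\item[(F1)] The stable lattices of rank $n$ form a compact set, which is closed under duality. Quotients of a stable lattice have determinant at most $1$.
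\item[(F2)] Every lattice has a chain of primitive sublattices whose successive quotients are stable lattices scaled by strictly increasing factors.
\item[(F3)] $\Theta_L\le\Theta_{L'}\,\Theta_{L/L'}$ for every primitive sublattice $L'$.
\item[(F4)] The function $x\mapsto\log\theta(e^x)$ is strictly convex.
\end{itemize}

\begin{IEEEproof}
We use induction on $n$; the case $n=1$ is trivial. Let
\[
\Delta(t):=\max_{L\text{ stable}}\log\frac{\Theta_L(t)}{\theta(t)^n}.
\]
By (F1) and Poisson summation, $\Delta$ is continuous and tends to $0$ as $t\to0$ and as $t\to\infty$. Suppose that its maximum $\Delta_*$ is positive. Let $2t$ be the largest point at which the maximum is attained, and let $L$ be a lattice attaining it.

For $c\in L/2L$ put $\chi(c)=\sum_{x\in c}e^{-\pi t|x|^2}$. If $U$ has dimension $k$, then $\chi(U)=\Theta_{L_U}(t)$, where $2L\subset L_U\subset L$ and $\det L_U=2^{n-k}$. We claim that
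\begin{equation}\label{eq:claim}
\chi(U)\le e^{\Delta_*}\,\theta(t)^k\,\theta(4t)^{n-k},\qquad\text{with strict inequality if }k<n.
\end{equation}
For $k=n$ this follows from the definition of $\Delta_*$. For $k=0$ it follows from $\Delta(4t)<\Delta_*$.

Let $0<k<n$. Let $r_1\le\dots\le r_n$ be the scaling factors of $L_U$ in (F2), repeated according to rank. Their product is $2^{n-k}$. We have $r_1\ge1$ because $L_U\subset L$. We have $r_n\le2$ because $L_U\supset2L$ and quotients of $L$ have determinant at most $1$. Therefore (F4) gives
\begin{equation}\label{eq:chord}
\prod_i\theta(tr_i^2)\le\theta(t)^k\theta(4t)^{n-k},
\end{equation}
with strict inequality if some $r_i$ lies in $(1,2)$. There are two cases.
\begin{itemize}
\item If the chain in (F2) has more than one step, then (F3) and the induction hypothesis give $\chi(U)\le\prod_i\theta(tr_i^2)$. Since $\Delta_*>0$, the claim follows.
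\item If it has one step, then all the $r_i$ equal $2^{1-k/n}\in(1,2)$, and $\chi(U)\le e^{\Delta_*}\prod_i\theta(tr_i^2)$. The claim follows from the strict form of \eqref{eq:chord}.
\end{itemize}

Put $b_0=\theta(t)/\theta(4t)$. Poisson summation shows that $1<b_0<2$. By \eqref{eq:claim}, there is $b\in(b_0,2)$ such that
\[
\chi(U)\le e^{\Delta_*}\theta(t)^n\,b^{\dim U-n}\qquad\text{for all }U.
\]

The map $(x,y)\mapsto(\frac{x+y}2,\frac{x-y}2)$ is a bijection from the pairs in $L\times L$ with $x\equiv y\pmod{2L}$ onto $L\times L$. Hence
\begin{equation}\label{eq:dup}
\sum_c\chi(c)^2=\Theta_L(2t)^2.
\end{equation}
Write $\gamma(b)=(1+(b-1)^2)/b^2$, which is strictly decreasing on $[1,2]$. Identity \eqref{eq:dup} for the lattice $\Z$ says that $\theta(2t)^2=\theta(t)^2\gamma(b_0)$. Applying Conjecture~\ref{conj} to $\sqrt t\,L$, we obtain
\[
\Theta_L(2t)^2\le e^{2\Delta_*}\theta(t)^{2n}\gamma(b)^n<e^{2\Delta_*}\theta(2t)^{2n}.
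\]
This contradicts the choice of $L$ and $t$.
\end{IEEEproof}

\section{Further discussion}\label{sec:disc}

Both theorems need a hypothesis on $X$ or $\chi$. If $X$ is uniform on an arbitrary set, then $d[X;X]=0$.

For Theorem~\ref{thm:2}, it is not even enough that $\chi$ be a nonnegative combination of indicators of subgroups. Let $0<\epsilon\le1/5$. On $\F_2^3$, give mass $1$ to the origin, mass $\epsilon$ to each unit vector, and mass $3\epsilon^2+\epsilon^3$ to $(1,1,1)$. This weight is such a combination. A plane contains at most two of the four nonzero points in its support, so $\chi(U)\le(1+\epsilon)^{\dim U}$ for all $U$. However,
\[
\sum_g\chi(g)^2=1+3\epsilon^2+(3\epsilon^2+\epsilon^3)^2>(1+\epsilon^2)^3.
\]

The proof uses two features of ferromagnetic weights. One is positive correlation, which allows the problem to split. Discrete Gaussians have correlation inequalities of this kind \cite{RSD2}. The other is that the weight is affine in each coupling, which gives the sign in \eqref{eq:second}. We know no substitute for this in the Gaussian case. Indeed, the Gaussian mass has local maxima in the space of lattices \cite{HMTVZ}. This is the step at which our argument stops short of Conjecture~\ref{conj}.

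\section{Conclusion}\label{sec:end}

For ferromagnetic measures on a finite abelian group, we have determined the optimal constant in the min-entropy Freiman--Ruzsa inequality. It depends only on the least prime dividing the order of the group, and it equals $0.9206\ldots$ for groups of even order. The same argument gives the sharp bound of Theorem~\ref{thm:2}. The corresponding constant for general positive definite measures and the Shannon-entropy analogue of Theorem~\ref{thm:1} are not determined here. Conjecture~\ref{conj} also remains open, and a proof of it would settle the sharp reverse Minkowski problem.

\begin{thebibliography}{99}
\bibitem{Ruzsa} I.~Z. Ruzsa, ``An analog of Freiman's theorem in groups,'' \emph{Ast\'erisque}, vol.~258, pp.~323--326, 1999.
\bibitem{Sanders} T.~Sanders, ``On the Bogolyubov--Ruzsa lemma,'' \emph{Anal. PDE}, vol.~5, pp.~627--655, 2012.
\bibitem{GGMT} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol.~201, pp.~515--549, 2025.
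\bibitem{GGMT2} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``Marton's conjecture in abelian groups with bounded torsion,'' arXiv:2404.02244.
\bibitem{Liao} J.-J. Liao, ``Improved exponent for Marton's conjecture in $\F_2^n$,'' arXiv:2404.09639.
\bibitem{TaoVu} T.~Tao and V.~Vu, \emph{Additive Combinatorics}. Cambridge Univ. Press, 2006.
\bibitem{ASSV} E.~Abbe, C.~Sandon, V.~Shashkov, and M.~Viazovska, ``Polynomial Freiman--Ruzsa, Reed--Muller codes and Shannon capacity,'' arXiv:2411.13493.
\bibitem{Sam} A.~Samorodnitsky, ``An upper bound on $\ell_q$ norms of noisy functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, pp.~742--748, 2020.
\bibitem{AHO} O.~Abawonse, J.~H\k{a}z{\l}a, and R.~O'Donnell, ``Generalized Samorodnitsky noisy function inequalities, with applications to error-correcting codes,'' arXiv:2508.06940.
\bibitem{RSD} O.~Regev and N.~Stephens-Davidowitz, ``A reverse Minkowski theorem,'' \emph{Ann. of Math.}, vol.~199, pp.~1--49, 2024.
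\bibitem{Kom1} S.~D. Kominers, ``A sharp reverse Minkowski inequality for the Gaussian mass of integral unimodular lattices through rank 32,'' arXiv:2606.01347.
\bibitem{Kom2} S.~D. Kominers, ``Majorization and Gaussian-mass maximality for Construction-A lattices from binary self-dual codes,'' arXiv:2606.03482.
\bibitem{SDS} M.~Shi, X.~Dai, and P.~Sol\'e, ``Gaussian mass inequalities for lattices,'' arXiv:2611.19749.
\bibitem{SW} U.~Shapira and B.~Weiss, ``Stable lattices and the diagonal group,'' \emph{J. Eur. Math. Soc.}, vol.~18, pp.~1753--1767, 2016.
\bibitem{FK} C.~M. Fortuin and P.~W. Kasteleyn, ``On the random-cluster model I,'' \emph{Physica}, vol.~57, pp.~536--564, 1972.
\bibitem{FKG} C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre, ``Correlation inequalities on some partially ordered sets,'' \emph{Comm. Math. Phys.}, vol.~22, pp.~89--103, 1971.
\bibitem{AD} R.~Ahlswede and D.~E. Daykin, ``An inequality for the weights of two families of sets, their unions and intersections,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~43, pp.~183--185, 1978.
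\bibitem{Grayson} D.~R. Grayson, ``Reduction theory using semistability,'' \emph{Comment. Math. Helv.}, vol.~59, pp.~600--634, 1984.
\bibitem{FS} M.~Faulhuber and S.~Steinerberger, ``Optimal Gabor frame bounds for separable lattices and estimates for Jacobi theta functions,'' \emph{J. Math. Anal. Appl.}, vol.~445, pp.~407--422, 2017.
\bibitem{RSD2} O.~Regev and N.~Stephens-Davidowitz, ``An inequality for Gaussians on lattices,'' \emph{SIAM J. Discrete Math.}, vol.~31, pp.~749--757, 2017.
\bibitem{HMTVZ} A.~Heimendahl, A.~Marafioti, A.~Thiemeyer, F.~Vallentin, and M.~C. Zimmermann, ``Critical even unimodular lattices in the Gaussian core model,'' \emph{Int. Math. Res. Not.}, 2023.
\end{thebibliography}

\end{document}
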